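\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\def\cF{\mathscr{F}}
\def\cO{\mathscr{O}}
\def\cS{\mathscr{S}}
\def\BC{\mathbb{C}}
\def\BP{\mathbb{P}}
\def\BQ{\mathbb{Q}}
\def\BR{\mathbb{R}}
\def\BZ{\mathbb{Z}}
\def\fa{\mathfrak{a}}
\def\St{\operatorname{St}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Conway--Coxeter over rings of integers]{A Conway--Coxeter theorem over the ring of integers of any real number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Conway and Coxeter, every frieze of positive integers is glued from triangles. We show that over the ring of integers of any real number field, every frieze is obtained by gluing on and cutting off rescaled copies of finitely many tiles. Over the golden integers one triangle is enough. Over other real quadratic fields, Hilbert modular forms can force the number of tiles to be large.
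\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $K\subset\BR$ be a number field, $\cO$ its ring of integers, $U$ the group of positive units of $\cO$, and $\Delta$ the absolute value of the discriminant. Positivity always refers to the given inclusion in $\BR$. Our basic notion is Coxeter's \cite{C}, in the language of \cite{HJ} and with the coefficients of \cite{CHJ1}.

\begin{Definition}
A {\em polygon} $P$ is a finite cyclically ordered set of at least three vertices. A {\em frieze over $\cO$} on $P$ is a symmetric map $f:P\times P\rightarrow\cO$ such that:
\begin{enumerate}
\item $f(\alpha,\alpha)=0$, and $f(\alpha,\beta)>0$ for $\alpha\neq\beta$.
\item $f(\alpha,\gamma)f(\beta,\delta)=f(\alpha,\beta)f(\gamma,\delta)+f(\alpha,\delta)f(\beta,\gamma)$ for vertices $\alpha,\beta,\gamma,\delta$ in cyclic order.
\end{enumerate}
It has {\em unit edges} if its values on the edges of $P$ lie in $U$. It is {\em unitary} if, in addition, its values on the diagonals of some triangulation lie in $U$.
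\hfill $\Box$
\end{Definition}

Frieze patterns with entries in $\cO$ correspond to the friezes with value $1$ on every edge, see \cite{HJ}. Conway and Coxeter \cite{CC} proved that over $\BZ$ all of them are unitary.

Much less is known for $K\neq\BQ$. Holm and J\o rgensen \cite{HJ} associated to each polygon dissection a frieze pattern over a field generated by numbers $\lambda_p=2\cos(\pi/p)$; see also \cite{CHJ2}. This accounts for finitely many patterns of each width. But there are infinitely many patterns over $\cO$ of each positive width \cite{CH}, \cite{CHP}, and they need not be unitary \cite{BFTWZ}. Fontaine \cite[sec.\ 6]{Fo} and Cuntz and Holm \cite{CH} proposed to extend the theory to other rings. The models available over all rings use closed paths in a graph \cite{SSZ}, or irreducible pieces of which there are usually infinitely many \cite{Cu}. We show that finitely many pieces are enough if they may be removed as well as added.

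\begin{Definition}
Let $f$ be a frieze with unit edges. A {\em rescaling} of $f$ is a frieze $(\alpha,\beta)\mapsto c\,u_\alpha u_\beta f(\alpha,\beta)$ with $c$ and all $u_\alpha$ in $U$.

A diagonal whose value is a unit divides $f$ into two friezes $f_1,f_2$ with unit edges. We then say that $f$ arises from $f_1$ by {\em gluing on} $f_2$, and that $f_1$ arises from $f$ by {\em cutting off} $f_2$.
\hfill $\Box$
\end{Definition}

{\bf Theorem A. }
{\em For each number field $K\subset\BR$ there is a finite set of friezes with unit edges over $\cO$, called tiles, with the following property. Every frieze with unit edges over $\cO$ arises from a triangle with unit edges by repeatedly gluing on and cutting off rescalings of tiles.}

For instance, the square with edges $1$ and diagonals $\sqrt2$ is not unitary. Gluing on a triangle with edges $1$ creates two diagonals of value $1+\sqrt2$, so the resulting pentagon is unitary \cite{BFTWZ}. The square is thus made by gluing three triangles and cutting off a fourth. For $K\neq\BQ$, neither cutting nor rescaling can be omitted from Theorem A, see Remark~\ref{rmk:sharp}.

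The theorem of Conway and Coxeter can be read off from the Farey tessellation \cite{MOT}, and \cite{HJ} uses the tessellations of Hecke groups. For $K\neq\BQ$ the group $\operatorname{SL}_2(\cO)$ is not discrete in $\operatorname{SL}_2(\BR)$ and preserves no tessellation of the hyperbolic plane. We use a family of tessellations instead, parametrised by the other embeddings of $K$. Moving through the family gives the following explicit result, from which Theorem A will be deduced.

{\bf Theorem B. }
{\em Let $f$ be a frieze with unit edges over $\cO$ on a polygon $P$. Then $f$ extends to a frieze $f'$ over $\cO$ on a polygon $P'\supseteq P$ with the following property. The polygon $P'$, and each polygon cut off from $P'$ by an edge of $P$, has a triangulation on whose edges and diagonals the values of $f'$ have absolute norm at most $\Delta^2$.

For $K=\BQ$ and $K=\BQ(\sqrt5)$, these values can be taken to be units.}

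Over $\BZ$ two diagonals of value $1$ cannot cross, so the triangulation of $P'$ restricts to $P$ and we recover the result of Conway and Coxeter. Over $\BZ[\lambda_5]$, every frieze with unit edges becomes unitary after triangles with unit edges are glued on. Hence one tile suffices for this ring.

To see how many tiles are needed in general, let $\cS$ be the {\em scissors congruence group}. This is the abelian group generated by the friezes with unit edges, taken up to rotation and rescaling, with a relation $[f]=[f_1]+[f_2]$ for each gluing. It is generated by the tiles and the triangle.

{\bf Theorem C. }
{\em Let $K$ be totally real.
\begin{enumerate}
\item If $[K:\BQ]\geqslant3$, then the rank of $\cS$ is the number of embeddings $K\rightarrow\BR$ which are positive on $U$. For $K=\BQ(\lambda_p)$ with $p\geqslant7$ prime, the rank is $1$.
\item If $K$ is quadratic and has a unit of norm $-1$, then the rank of $\cS$ is $1+2g$, where $g$ is the dimension of the space of Hilbert cusp forms of weight $(2,2)$ for $\operatorname{SL}_2(\cO)$.
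\end{enumerate}}

If the rank is $1$, then each frieze on an $n$-gon equals $n-2$ triangles in $\cS$, up to torsion. In case (ii) at least $2g$ tiles are needed. Here $g$ grows like $\Delta^{3/2}$, and $g=1$ for $\BQ(\sqrt{29})$, see \cite{Hi}.

These results describe how all friezes are generated, but they do not give a bijection with combinatorial objects. We determine a set of tiles only for $\BQ$ and $\BQ(\sqrt5)$.

Section~\ref{sec:cusps} turns friezes into polygons with vertices in $\BP^1(K)$. Section~\ref{sec:chords} introduces the family of tessellations, and Section~\ref{sec:B} proves Theorem B. Section~\ref{sec:paths} constructs paths in the Farey graph of $\cO$, which are needed for Theorems A and C in Sections~\ref{sec:A} and~\ref{sec:C}. Section~\ref{sec:questions} lists open questions.

\section{Friezes versus polygons of cusps}
\label{sec:cusps}

\begin{Setup}
Write $d=[K:\BQ]$, and let $N$ denote the absolute norm of an element or fractional ideal. A {\em cusp} is a point of $\BP^1(K)$. We identify $[(b,c)]$ with $c/b$, so the cusps lie on the oriented circle $\BR\cup\{\infty\}$. Thus each finite set of three or more cusps is a polygon.

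For $0\neq x\in K^2$, let $\fa_x$ be the fractional ideal generated by the entries of $x$. The cusp $[x]$ is {\em principal} if $\fa_x$ is. For distinct cusps $\xi=[x]$ and $\eta=[x']$, the number
\[
  \nu(\xi,\eta)=\frac{N(\det(x,x'))}{N(\fa_x)N(\fa_{x'})}
\]
is a positive integer. The {\em Farey graph} $\cF$ has the principal cusps as vertices, with an edge between $\xi$ and $\eta$ if $\nu(\xi,\eta)=1$; compare \cite{Hu} and \cite{SSZ}. A {\em Farey polygon} is a polygon of cusps whose edges are edges of $\cF$.

Let $G$ be the group of $2\times2$-matrices over $\cO$ with determinant in $U$, modulo scalars. It preserves $\nu$ and the cyclic order, and is transitive on the oriented edges of $\cF$. Its orbits on the cusps correspond to the ideal classes.
\hfill $\Box$
\end{Setup}

\begin{Lemma}
\label{lem:dictionary}
If vectors $x_\alpha\in\cO^2$ represent the vertices of a polygon of cusps, then $f(\alpha,\beta)=|\det(x_\alpha,x_\beta)|$ is a frieze. Every frieze with unit edges arises in this way. This gives a bijection between $G$-orbits of Farey polygons and friezes with unit edges up to rotation and rescaling.
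\end{Lemma}

\begin{proof}
The first claim is the Pl\"ucker relation, once signs are chosen to put the $x_\alpha$ in a half plane. Given $f$ with unit edges on $\{1,\ldots,n\}$, put $x_1=(1,0)$ and
\[
  x_\alpha=\big(-f(2,\alpha)/f(1,2),\,f(1,\alpha)\big)\quad\mbox{for }\alpha\geqslant2.
\]
The Ptolemy relation gives $\det(x_\alpha,x_\beta)=f(\alpha,\beta)$ for $\alpha<\beta$. These equations determine the vectors up to $\operatorname{SL}_2(\cO)$, since $x_1,x_2$ is a basis of $\cO^2$. Finally, replacing $x_\alpha$ by $\pm u_\alpha gx_\alpha$ multiplies $f(\alpha,\beta)$ by $\det(g)u_\alpha u_\beta$.
\end{proof}

\begin{Lemma}
\label{lem:finite}
\begin{enumerate}
\item The pairs and triples of distinct cusps on which $\nu$ is bounded by a given constant form finitely many $G$-orbits.
\item Move a cusp to $\infty$ by an element of $\operatorname{SL}_2(K)$. Its stabiliser in $G$ then consists of maps $z\mapsto uz+t$ with $u\in U$, and the translations among them form a non-zero fractional ideal. The multiplier $u$ identifies the stabiliser of this cusp and a second one with a subgroup of finite index in $U$.
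\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Represent the cusps by vectors $x\in\cO^2$ with $N(\fa_x)$ bounded. Their determinants have bounded norm. After multiplying the vectors by units we may assume that the determinants lie in a fixed finite set, because the triples $(u_1u_2,u_1u_3,u_2u_3)$ have finite index in $(\cO^\times)^3$. Pairs $x,x'$ with a given determinant $D$ form finitely many $\operatorname{SL}_2(\cO)$-orbits, since $\cO^2$ lies between $\cO x+\cO x'$ and $D^{-1}(\cO x+\cO x')$. A third vector is determined by its determinants with $x$ and $x'$.

(ii) The multiplier is a quotient of eigenvalues, and these are units. The unipotent map $v\mapsto v+t\det(x,v)x$ is integral precisely for $t\in\fa_x^{-2}$. The map $x\mapsto ux$, $x'\mapsto x'$ is integral if $u\equiv1$ modulo $D$.
\end{proof}

\begin{Remark}
\label{rmk:sharp}
Let $K\neq\BQ$. A {\em Pisot unit} is a unit $\varepsilon>1$ whose images under all the other embeddings $K\rightarrow\BC$ have modulus less than $1$. Pisot units are the points of Dirichlet's unit lattice in a non-empty open cone. Hence each subgroup of finite index in $U$ is generated by finitely many of them.

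Put $e=\varepsilon^n$. The quadrangle with edges $1,1,1,e^3$ and diagonals $1+e$, $1-e+e^2$ is a frieze, and the norms of both diagonals tend to infinity with $n$. So Theorem A fails without cutting, and Theorem B fails for every bound if one demands $P'=P$.

Next let $u\in U$, and take the hexagon with edges $1$ in which three alternate vertices $\alpha,\beta,\gamma$ are joined by diagonals of value $u$. Suppose we glue on and cut off frieze patterns from a finite list, without rescaling. While $\alpha,\beta,\gamma$ are all present, the value between the two neighbours of $\alpha$ is at least $f(\beta,\gamma)/\big(f(\alpha,\beta)f(\alpha,\gamma)\big)=1/u$, and likewise for $\beta$ and $\gamma$. If $1/u$ exceeds all entries in the list, then none of the three can be removed. So rescaling is necessary too.
\hfill $\Box$
\end{Remark}

\section{Chords induced by quadratic forms}
\label{sec:chords}

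We combine Siegel's distance to a cusp \cite{S} with the convex hull construction of Epstein and Penner \cite{EP}. The few facts we need about the resulting tessellations are proved directly.

\begin{Setup}
Let $\sigma$ run through the $d-1$ embeddings $K\rightarrow\BC$ other than the inclusion. Let $Y$ be the path connected space of families $y=(y_\sigma)$ of positive definite Hermitian forms of determinant $1$ on $\BC^2$ with $y_{\bar\sigma}(\bar v)=y_\sigma(v)$. For a cusp $\xi=[x]$ put
\[
  w_y(x)=N(\fa_x)^{-2}\prod_\sigma y_\sigma(\sigma x),\qquad
  v_y(\xi)=w_y(x)^{1/2}\,x\in\BR^2.
\]
Up to sign, $v_y(\xi)$ does not depend on the choice of $x$. Write
\[
  \delta_y(\xi,\eta)=|\det(v_y(\xi),v_y(\eta))|,\qquad
  \mu=(\gamma_{2d}/d)^d\Delta,
\]
where $\gamma_{2d}$ is Hermite's constant in dimension $2d$.
\hfill $\Box$
\end{Setup}

\begin{Lemma}
\label{lem:basic}
Let $y\in Y$.
\begin{enumerate}
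\item $\delta_y(\xi,\eta)\geqslant\nu(\xi,\eta)\geqslant1$ for $\xi\neq\eta$.
\item A bounded subset of $\BR^2$ contains only finitely many $v_y(\xi)$.
\item If $Q$ is a positive definite quadratic form on $\BR^2$, then $\min_\xi Q(v_y(\xi))\leqslant\mu\sqrt{\det Q}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows by multiplying Hadamard's inequalities $y_\sigma(\sigma x)y_\sigma(\sigma x')\geqslant|\sigma\det(x,x')|^2$. It rules out accumulation points, which gives (ii).

For (iii) assume $\det Q=1$. The form $Q(x)+\sum_\sigma y_\sigma(\sigma x)$ on the lattice $\cO^2\cong\BZ^{2d}$ has determinant $\Delta^2$. So it takes a value at most $\gamma_{2d}\Delta^{1/d}$ at some $x\neq0$. The product of its $d$ terms is then at most $\mu$, by the inequality of arithmetic and geometric means. Since $N(\fa_x)\geqslant1$, the claim follows.
\end{proof}

\begin{Definition}
A positive definite form $Q$ is {\em $y$-normalised} if $\min_\xi Q(v_y(\xi))=1$. The cusps at which the minimum is attained form a {\em $y$-cell}. A {\em $y$-chord} is a pair of distinct cusps lying in a common $y$-cell.

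A pair of distinct cusps is {\em small} if $\nu(\xi,\eta)\leqslant\mu$.
\hfill $\Box$
\end{Definition}

A $y$-normalised form has $\det Q\geqslant\mu^{-2}$ by Lemma~\ref{lem:basic}(iii), so Hadamard's inequality gives
\begin{equation}
\label{equ:bound}
  \nu(\xi,\eta)\leqslant\delta_y(\xi,\eta)\leqslant\mu\sqrt{Q(v_y(\xi))\,Q(v_y(\eta))}.
\end{equation}
In particular, every $y$-chord is small.

We also need an identity. Take four cusps $\xi_1,\ldots,\xi_4$ in cyclic order, and put $v_i=v_y(\xi_i)$ and $D_i=\prod_{j\neq i}\delta_y(\xi_i,\xi_j)$. Every real quadratic form $F$ satisfies
\begin{equation}
\label{equ:four}
  \frac{F(v_1)}{D_1}+\frac{F(v_3)}{D_3}=\frac{F(v_2)}{D_2}+\frac{F(v_4)}{D_4}.
\end{equation}
Indeed, by rotating and scaling the vectors we may assume $v_i=(1,t_i)$. The identity then says that a third divided difference of a quadratic polynomial vanishes.

\begin{Lemma}
\label{lem:chords}
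\begin{enumerate}
\item If two $y$-chords cross, then their four endpoints lie in one $y$-cell.
\item A pair of distinct cusps which is not a $y$-chord is crossed by a $y$-chord.
\item A polygon whose edges are $y$-chords has a triangulation by $y$-chords.
\item Each edge of $\cF$ is a $y$-chord for some $y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let the normalised forms $Q$ and $Q'$ define the chords $\{\xi_1,\xi_3\}$ and $\{\xi_2,\xi_4\}$. For $F=Q-Q'$, both terms on the left of \eqref{equ:four} are $\leqslant0$ and both on the right are $\geqslant0$. So all four vanish, and $Q(v_i)=1$ for each $i$.

(ii) Call the pair $\{\alpha,\beta\}$, and use the coordinates $X_1,X_2$ given by the basis $v_y(\alpha),v_y(\beta)$. The two open arcs between $\alpha$ and $\beta$ are given by $X_1X_2>0$ and $X_1X_2<0$. For $|t|<1$, let $C_t$ be the cell on which $Q_t=X_1^2+2tX_1X_2+X_2^2$ is minimal. It contains neither $\alpha$ nor $\beta$, since otherwise it would contain both.

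As $t\rightarrow1$, the minimum of $Q_t$ tends to $0$ by Lemma~\ref{lem:basic}(iii). But where $X_1X_2>0$ we have $Q_t\geqslant Q_0$, and $Q_0$ has a positive minimum. So for $t$ near $1$ the cell $C_t$ lies in the second arc. Likewise, for $t$ near $-1$ it lies in the first. By Lemma~\ref{lem:basic}(ii), the set of $t$ for which $C_t$ meets a given arc is closed in $]-1,1[$. By connectedness some $C_t$ meets both arcs.

(iii) By induction it suffices to find a diagonal which is a $y$-chord, when there are at least four vertices. Take any diagonal $\{\alpha,\beta\}$. If it is not a $y$-chord, then a $y$-chord $\{\zeta,\zeta'\}$ crosses it. Suppose $\zeta$ is not a vertex. Then it lies between consecutive vertices $\alpha',\beta'$, and $\{\zeta,\zeta'\}$ crosses the $y$-chord $\{\alpha',\beta'\}$. One of $\alpha',\beta'$ differs from $\alpha$ and $\beta$, and by (i) we may replace $\zeta$ by it. Treating $\zeta'$ in the same way gives the diagonal we want.

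(iv) Let the edge be $\{[x],[x']\}$. Choose each $y_\sigma$ so that $\sigma x$ and $\sigma x'$ are orthogonal. Then the two vectors $v_y$ of the edge have determinant $\pm1$. In this basis every other $v_y(\zeta)$ has both coordinates of modulus at least $1$, by Lemma~\ref{lem:basic}(i). Take $Q=X_1^2+X_2^2$.
\end{proof}

\section{Proof of Theorem B}
\label{sec:B}

\begin{Setup}
Put $M=(2\mu^2)^3$, and fix $0<\tau\leqslant1$ with $\mu\sqrt{1+4M\tau}<\lfloor\mu\rfloor+1$. Call $y,y'\in Y$ {\em close} if
\[
  (1+\tau)^{-1}\leqslant w_{y'}(x)/w_y(x)\leqslant1+\tau\quad\mbox{for all }x\neq0.
\]
Each point is close to all points in some neighbourhood of it. So any two points of $Y$ are linked by a finite chain in which consecutive points are close.
\hfill $\Box$
\end{Setup}

The next lemma is the main step. It matters that $\tau$ does not depend on the chord.

\begin{Lemma}
\label{lem:step}
Let $y,y'$ be close and let $\{\xi,\eta\}$ be a $y$-chord. There are cusps $\xi=\zeta_0,\zeta_1,\ldots,\zeta_k=\eta$, in this order on the arc from $\xi$ to $\eta$, such that $\{\zeta_{i-1},\zeta_i\}$ is a $y'$-chord and $\{\xi,\zeta_i\}$ is small for $1\leqslant i\leqslant k$.
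\end{Lemma}

\begin{proof}
Let $Q$ be a $y$-normalised form defining $\{\xi,\eta\}$. Let $X$ be the set of cusps $\zeta$ in the open arc from $\xi$ to $\eta$ which lie on a $y'$-chord $\{\zeta,\zeta'\}$ crossing $\{\xi,\eta\}$.

Fix such a chord, defined by a $y'$-normalised form $Q'$. Number $\xi,\zeta,\eta,\zeta'$ as $1,2,3,4$ and write $\delta_{ij}$ for the values of $\delta_y$. By \eqref{equ:bound} we have $\delta_{13}\leqslant\mu$ and $\delta_{24}\leqslant2\mu$. Since
\[
  \delta_{13}\delta_{24}=\delta_{12}\delta_{34}+\delta_{14}\delta_{23}
\]
and each $\delta_{ij}\geqslant1$, each $\delta_{ij}$ is at most $2\mu^2$. Thus $1\leqslant D_i\leqslant M$ in \eqref{equ:four}.

Put $F=Q-Q'$. Closeness gives $F(v_1)\leqslant\tau$, $F(v_3)\leqslant\tau$ and $F(v_4)\geqslant-\tau$. Hence $F(v_2)\leqslant3M\tau$ by \eqref{equ:four}. As $Q'(v_2)\leqslant1+\tau$, we get
\[
  Q(v_y(\zeta))\leqslant1+4M\tau.
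\]
So $X$ is finite by Lemma~\ref{lem:basic}(ii). Moreover, \eqref{equ:bound} shows that the integer $\nu(\xi,\zeta)$ is less than $\lfloor\mu\rfloor+1$, so $\{\xi,\zeta\}$ is small.

Let the $\zeta_i$ be the elements of $X\cup\{\xi,\eta\}$. Suppose two consecutive ones $\alpha,\beta$ do not form a $y'$-chord. By Lemma~\ref{lem:chords}(ii) they are crossed by a $y'$-chord $\{\zeta,\zeta'\}$ with $\zeta$ between $\alpha$ and $\beta$. Since $\zeta\notin X$, the cusp $\zeta'$ lies on the closed arc from $\xi$ to $\eta$. By symmetry we may assume that it comes before $\alpha$. Then $\alpha\in X$, so there is a $y'$-chord $\{\alpha,\alpha'\}$ with $\alpha'$ outside that closed arc. This chord crosses $\{\zeta,\zeta'\}$, so $\{\zeta,\alpha'\}$ is a $y'$-chord by Lemma~\ref{lem:chords}(i). Hence $\zeta\in X$, a contradiction.
\end{proof}

\begin{Theorem}
\label{thm:B}
Each Farey polygon $P$ is contained in a polygon of cusps $P'$ such that $P'$, and each polygon cut off from it by an edge of $P$, has a triangulation whose edges and diagonals are small.
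\end{Theorem}

\begin{proof}
Fix $y_*\in Y$. By Lemma~\ref{lem:chords}(iv), a given edge of $P$ is a $y_0$-chord for some $y_0$. Choose a chain $y_0,y_1,\ldots,y_r=y_*$ of close points. Apply Lemma~\ref{lem:step} to the arc of the edge which contains no other vertex of $P$. This attaches to the edge a fan of triangles with small sides, possibly empty, whose outer edges are $y_1$-chords. Apply the lemma to each of these, and so on. After $r$ rounds we have attached finitely many triangles with small sides, and the outer edges are $y_*$-chords.

Doing this for every edge of $P$ produces a polygon $P'$ all of whose edges are $y_*$-chords. Lemma~\ref{lem:chords}(iii) triangulates it by $y_*$-chords, and these are small.
\end{proof}

To deduce Theorem B, realise $f$ by vectors as in Lemma~\ref{lem:dictionary}. Represent each new vertex of $P'$ by a vector $x\in\cO^2$ for which $\fa_x$ has least norm in its class. Minkowski's bound gives $N(\fa_x)\leqslant\sqrt\Delta$. So the resulting frieze $f'$ has norm at most $\mu\Delta$ on small pairs, and at most $\mu$ if the class number is $1$.

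For $d\geqslant2$, Minkowski's convex body theorem gives $\gamma_{2d}^d\leqslant(4/\pi)^dd!\leqslant d^d$, so $\mu\leqslant\Delta$. For $\BQ$ we have $\mu=\gamma_2=2/\sqrt3<2$. For $\BQ(\sqrt5)$ the value $\gamma_4=\sqrt2$ gives $\mu=5/2$; the class number is $1$ and no element has norm $2$. This proves Theorem B.

\section{Paths in the Farey graph}
\label{sec:paths}

From now on $K\neq\BQ$. A {\em path} from $\xi$ to $\eta\neq\xi$ will always mean a path in $\cF$ whose vertices lie in order on the arc from $\xi$ to $\eta$. Juxtaposition denotes concatenation.

Vaserstein \cite{V} showed that $\cF$ is connected, and its diameter is bounded by \cite{MRS}. We need paths which never turn back, so we give a proof. The use of auxiliary primes follows the pattern of \cite{BMS} and \cite{MRS}.

\begin{Lemma}
\label{lem:path}
If $\xi\neq\eta$ are principal cusps, then there is a path from $\xi$ to $\eta$.
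\end{Lemma}

\begin{proof}
We may assume $\eta=[(0,1)]$ and $\xi=[(b_0,c_0)]$, where $b_0>0$ and $c_0$ are coprime. Let $b_{-1}$ be an inverse of $c_0$ modulo $b_0$. It suffices to find positive $b_1,\ldots,b_5\in\cO$ with $b_5=1$ and
\begin{equation}
\label{equ:chain}
  b_{i+1}\in-Ub_{i-1}\pmod{b_i}\qquad\mbox{for }0\leqslant i\leqslant4.
\end{equation}
Indeed, we can then solve $b_ic_{i+1}-c_ib_{i+1}\in U$ successively for $c_{i+1}\in\cO$. The cusps $c_i/b_i$ increase, consecutive ones are adjacent in $\cF$, and the last is adjacent to $\eta$.

Call $a\in\cO$ {\em special} if $a>0$, $a\equiv-1\pmod8$, and $a$ is negative in all the other real embeddings. Then $-a$ is a square at all dyadic and infinite places except the given one. So quadratic reciprocity \cite[ch.\ VI, \S8]{N} gives
\begin{equation}
\label{equ:reciprocity}
  \leg{-a}{a'}=\leg{a'}{a}\qquad\mbox{for $a'>0$ coprime to $2a$.}
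\end{equation}
If $a$ is special and $a\equiv-1$ modulo a rational integer $m$, then $N(a)\equiv-1\pmod m$, because $d$ has the parity of the number of real embeddings.

We also use Dirichlet's theorem for ray classes. It says that each invertible residue class contains generators of infinitely many unramified primes of degree one, with any prescribed signs.

Choose $b_1>0$ coprime to $2$ with $b_1\equiv-b_{-1}\pmod{b_0}$, and a special $b_2\equiv-b_0\pmod{b_1}$. Put $m=8\,|(\cO/b_2)^\times|$. Next choose a generator $p>0$ of an unramified prime of degree one not dividing $m$, with
\[
  p\equiv-b_1\pmod{b_2},\qquad\leg{b_2}{p}=-1.
\]
To see that this is possible, note that the congruence fixes $\big(\frac{-b_2}{p}\big)$ by \eqref{equ:reciprocity}. We can make $\big(\frac{-1}{p}\big)$ equal to $-1$ by taking $p$ special, or to $1$ by taking $p\equiv1\pmod8$ totally positive.

The completion $\cO_p$ is a ring $\BZ_l$, and $U$ is infinite. So the closure of $U$ in $\cO_p^\times$ is open and contains some $1+p^e\cO_p$ with $e\geqslant1$. Choose a special prime element $q$ with $q\equiv-1\pmod m$ and $q\equiv-b_2\pmod{p^e}$. Then $q\in-Ub_2$ modulo {\em every} power of $p$.

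The integer $n=(N(q)-1)/2$ is congruent to $-1$ modulo $m/2$, hence coprime to $m$. By \eqref{equ:reciprocity},
\[
  p^n\equiv\leg{p}{q}=\leg{-q}{p}=\leg{b_2}{p}=-1\pmod q.
\]
Let $k$ be a positive multiple of $n$ with $k\equiv1\pmod m$. Then $p^k\equiv-b_1\pmod{b_2}$, and $p^k\equiv-1\pmod q$ since $k$ is odd. So $b_3=p^k$, $b_4=q$, $b_5=1$ satisfy \eqref{equ:chain}.
\end{proof}

\begin{Definition}
A {\em tile set} is a finite union of $G$-orbits of Farey polygons. A {\em move} replaces an edge of a path or Farey polygon by the remaining edges of a tile whose vertices lie on the arc of that edge, or does the reverse. We write $\sim$ for the equivalence relation generated by moves.
\hfill $\Box$
\end{Definition}

\begin{Remark}
\label{rmk:impose}
By Lemma~\ref{lem:path}, two paths with the same ends have a common refinement. So they become equivalent if finitely many orbits are added to the tile set, and then so do all $G$-translates of the pair. The same holds for two Farey polygons. We call this {\em imposing} the equivalence. It will be done only finitely many times.
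\hfill $\Box$
\end{Remark}

\section{Proof of Theorem A}
\label{sec:A}

The polygons in Theorem~\ref{thm:B} may have vertices which are not principal. We therefore need a consistent way to pass a cusp without visiting it.

\begin{Setup}
A {\em decoration} of a cusp $\xi$ is an orbit $A$ of a principal cusp $\neq\xi$ under the translations in the stabiliser of $\xi$. It is dense in the circle. Choose a decoration for one cusp in each $G$-orbit, and admit only the $G$-translates of these pairs $(\xi,A)$. For a principal cusp we choose the set of its neighbours in $\cF$. By Lemma~\ref{lem:finite}(ii), each cusp has finitely many admitted decorations.
\hfill $\Box$
\end{Setup}

\begin{Lemma}
\label{lem:bypass}
For a suitable tile set, each admitted pair $(\xi,A)$ has paths $\Pi(x,x')$ from $x$ to $x'$, for all distinct $x,x'\in A$, such that:
\begin{enumerate}
\item $\Pi(x,x')\Pi(x',x'')\sim\Pi(x,x'')$ if $x,x',x''$ are in cyclic order.
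\item Up to equivalence, the paths $\Pi$ are compatible with the action of $G$.
\item If $\xi$ is principal and lies on the arc from $x$ to $x'$, then $\Pi(x,x')\sim(x,\xi,x')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
It is enough to treat one pair $(\xi,A)$ in each orbit, compatibly with its stabiliser. By Lemma~\ref{lem:finite}(ii) we can choose the coordinate so that $\xi=\infty$, the set $A$ is a fractional ideal, and the stabiliser consists of the maps $z\mapsto uz+t$ with $t\in A$ and $u$ in a subgroup $U_0$ of finite index in $U$. Let $E$ be a finite set of Pisot units generating $U_0$. We let $\Pi(x,x)$ be the empty path.

{\em Step 1: a finite set of steps.} Let $\theta<1$ bound all $|\sigma\varepsilon|$ for $\varepsilon\in E$. Multiplying a positive element of $A$ by a high power of a Pisot unit gives $\ell\in A$ with $\ell>0$ and
\[
  |\sigma\ell|\leqslant\frac{1-\theta}{2\varepsilon}\,\ell\qquad\mbox{for all $\sigma$ and all $\varepsilon\in E$.}
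\]
Let $\|t\|$ be the largest modulus of a conjugate of $t$, including $t$ itself. The set $S=\{t\in A\mid t>0,\ \|t\|\leqslant\ell\}$ is finite and contains $\ell$. Let $\langle S\rangle$ be the additive monoid it generates.

For positive $t\in A$ and $\varepsilon\in E$, write
\begin{equation}
\label{equ:division}
  \varepsilon t=n\ell+r,\qquad 0\leqslant n\in\BZ,\quad0<r\leqslant\ell.
\end{equation}
Since $n\leqslant\varepsilon t/\ell$, we have $|\sigma r|\leqslant\frac{1+\theta}2\|t\|$, so $\|r\|\leqslant\max(\ell,\frac{1+\theta}2\|t\|)$. Hence $\varepsilon S\subset\langle S\rangle$. Iterating shows that $\varepsilon^kt\in\langle S\rangle$ for large $k$. So each positive element of $A$ is a sum of elements of $U_0S$.

{\em Step 2: the case $x<x'$.} For positive $t\in A$ choose a path $\rho(t)$ from $0$ to $t$, such that $\rho(ut)=u\rho(t)$ for $u\in U_0$. A word in such elements $t$ gives a path, by concatenating translates of the $\rho(t)$. We impose two finite families of equivalences between words.

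First, for $t\in S$ and $\varepsilon\in E$, the letter $t$ is to be equivalent to $n$ letters $\varepsilon^{-1}\ell$ followed by $\varepsilon^{-1}r$, with $n,r$ from \eqref{equ:division}. Secondly, we impose a finite set of defining relations for the monoid $\langle S\rangle$ on the generators $S$. It exists because finitely generated commutative monoids are finitely presented \cite{R}.

The first family rewrites a letter from $uS$ as a word in $u\varepsilon^{-1}S$. Since $U_0$ is abelian and generated by $E$, any two words in $U_0S$ can be rewritten as words in one and the same set $u'S$. If they have the same sum, then the second family makes them equivalent. Define $\Pi(x,x')$ by any word in $U_0S$ with sum $x'-x$. Its equivalence class is well defined, and (i) and (ii) hold for arcs avoiding $\infty$.

{\em Step 3: the case $x'<x$.} Choose a path $J$ from $\ell$ to $0$; its arc contains $\infty$. Put $J(u,z)=uJ+z$. For $u\in U_0$ and $z\in A$ with $x-u\ell\leqslant z\leqslant x'$, consider the path
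\begin{equation}
\label{equ:jump}
  \Pi(x,z+u\ell)\,J(u,z)\,\Pi(z,x').
\end{equation}
Since $A$ is dense in $\BR$, it has a finite set of additive generators $s$ with $0<s\leqslant\ell/4$. For these $s$ and for $\varepsilon\in E$, impose
\[
  J(1,0)\sim\Pi(\ell,\varepsilon\ell)J(\varepsilon,0),\qquad
  J(1,0)\Pi(0,s)\sim\Pi(\ell,\ell+s)J(1,s).
\]
We claim that the class of \eqref{equ:jump} is then independent of $(u,z)$.

The first equivalence lets us replace $u$ by $u\varepsilon$. So we need only compare $(u,z)$ and $(u,z')$, where $u$ is so large that the interval $I=[x-u\ell,x']$ has length at least $u\ell/2$. The second lets us change $z$ by $\pm us$ within $I$. Write $z'-z$ as a sum of such terms. They can be ordered so that we never leave $I$: while terms of both signs remain, there is room for a step in one of the two directions, and afterwards we move monotonically to $z'$. This proves the claim.

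Define $\Pi(x,x')$ by \eqref{equ:jump}. The claim gives (ii). It also gives (i), since we may use the same $(u,z)$ on both sides.

{\em Step 4: principal cusps.} If $\xi$ is principal, take $J=(\ell,\infty,0)$. For $t\in S$ impose $(0,\infty)\sim\rho(t)(t,\infty)$ and $(\infty,t)\sim(\infty,0)\rho(t)$. Applying these letter by letter turns \eqref{equ:jump} into $(x,\infty,x')$, which proves (iii).
\end{proof}

For $K=\BQ$, Theorem A is the result of Conway and Coxeter. For $K\neq\BQ$, Lemma~\ref{lem:dictionary} reduces it to the following.

\begin{Theorem}
There is a tile set for which every Farey polygon is equivalent to a triangle.
\end{Theorem}

\begin{proof}
Fix an admitted decoration $A_\xi$ of each cusp $\xi$, with paths $\Pi_\xi$ from Lemma~\ref{lem:bypass}. By Lemma~\ref{lem:finite}(i), the decorated small pairs lie in finitely many $G$-orbits, and so do the decorated triangles with small sides.

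A {\em bridge} for an ordered pair $(\alpha,\beta)$ is a path from a point of $A_\alpha$ to a point of $A_\beta$, inside the open arc from $\alpha$ to $\beta$. Two bridges are {\em matched} if they become equivalent after being extended, inside this arc, by paths $\Pi_\alpha$ at the start and $\Pi_\beta$ at the end. By Lemma~\ref{lem:bypass}(i) and (ii), matching is an equivalence relation compatible with $G$. By Remark~\ref{rmk:impose}, we can impose that two given bridges be matched.

Choose a bridge for one member of each orbit of decorated small ordered pairs, and call its $G$-translates {\em standard}. The standard bridges for a given pair form one orbit under its stabiliser, which is finitely generated by Lemma~\ref{lem:finite}(ii). Impose that each chosen bridge be matched with its images under the generators. Then all standard bridges for a given pair are matched.

Let $P$ be a polygon of cusps with small edges. Choose a standard bridge for each edge. At each vertex $\xi$, join the two adjacent bridges by a path $\Pi_\xi$. This gives a Farey polygon $P^\sharp$. By Lemma~\ref{lem:bypass}(i), its equivalence class is unchanged if a bridge is replaced by a matched one. We make three further impositions, each for finitely many orbits.

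First, let $\alpha,\beta,\gamma$ be a triangle with small sides, in cyclic order. Joining standard bridges for $(\alpha,\beta)$ and $(\beta,\gamma)$ by $\Pi_\beta$ gives a bridge for $(\alpha,\gamma)$. Impose that it be matched with a standard one. Then the class of $P^\sharp$ is unchanged when a triangle with small sides is added to $P$ or removed from it.

Secondly, for each triangle $T$ with small sides, impose that $T^\sharp$ be equivalent to a Farey triangle.

Thirdly, let $(\alpha,\beta)$ be an edge of $\cF$ with a standard bridge $b$ from $a$ to $a'$. Impose $(\alpha,\beta)\sim(\alpha,a)\,b\,(a',\beta)$. With Lemma~\ref{lem:bypass}(iii), this gives $P\sim P^\sharp$ for each Farey polygon $P$.

Now let $P$ be a Farey polygon. By Theorem~\ref{thm:B} we can add triangles with small sides to reach $P'$, and then remove such triangles until one triangle $T$ is left. Hence $P\sim P^\sharp\sim(P')^\sharp\sim T^\sharp$, and $T^\sharp$ is equivalent to a Farey triangle.
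\end{proof}

\section{Proof of Theorem C}
\label{sec:C}

As in classical scissors congruence \cite{D}, we pass to group homology. A related link between $\cF$ and $K_2$ was found by Hutchinson \cite{Hu}. Let $Z$ be the group of integral $1$-cycles of $\cF$, and let $B=\cO\rtimes U$ be the stabiliser of $\infty$ in $G$.

\begin{Lemma}
\label{lem:cycles}
Taking the boundary of a Farey polygon gives an isomorphism $\cS\cong H_0(G,Z)$.
\end{Lemma}

\begin{proof}
Let $\widetilde{\cS}$ be generated by the Farey polygons themselves, subject to the gluing relations. By Lemma~\ref{lem:dictionary} we have $\cS=H_0(G,\widetilde{\cS})$. So it suffices to show that the boundary map $\partial:\widetilde{\cS}\rightarrow Z$ is bijective.

By Lemma~\ref{lem:path}, any finite set of principal cusps lies in a Farey polygon $P$. Number its vertices $1,\ldots,n$ in order. For each edge $\{i,j\}$ of $\cF$ with $j\geqslant i+2$, let $P_{ij}$ be the Farey polygon $\{i,i+1,\ldots,j\}$, and put $[P_{i,i+1}]=0$. The edges $\{i,i+1\}$ form a spanning tree of the full subgraph on $P$. So the $\partial P_{ij}$ with $j\geqslant i+2$ are a basis for the cycles of this subgraph.

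A Farey polygon with vertices $i_1<\cdots<i_k$ has class $[P_{i_1i_k}]-\sum_s[P_{i_si_{s+1}}]$. Hence the subgroup of $\widetilde{\cS}$ generated by the Farey polygons in $P$ has a generating set which $\partial$ maps bijectively to this basis. So $\partial$ maps the subgroup isomorphically onto the cycles supported on $P$. Letting $P$ vary proves the lemma.
\end{proof}

\begin{Lemma}
\label{lem:cohomology}
The rank of $\cS$ is the dimension of the kernel of $H^2(G,\BC)\rightarrow H^2(B,\BC)$.
\end{Lemma}

\begin{proof}
We use rational coefficients. Let $C_1$ and $C_0=\BQ[G/B]$ be the chain groups of $\cF$, and let $\St$ be the kernel of $C_0\rightarrow\BQ$. Since $\cF$ is connected, the sequence $0\rightarrow Z\otimes\BQ\rightarrow C_1\rightarrow\St\rightarrow0$ is exact.

Each edge is reversed by an element of $G$, so $H_0(G,C_1)=0$. The stabiliser of an oriented edge is the diagonal subgroup $T\cong U$, and $C_1$ is a direct summand of $\BQ[G/T]$ through which the boundary map factors. By Shapiro's lemma and Lemma~\ref{lem:cycles}, $\cS\otimes\BQ$ is therefore the cokernel of $H_1(T)\rightarrow H_1(G,\St)$.

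There is also an exact sequence
\[
  H_2(B)\rightarrow H_2(G)\rightarrow H_1(G,\St)\rightarrow H_1(B).
\]
Here $H_1(B)=U\otimes\BQ$, since $\cO/(u-1)$ is finite for $u\neq1$. The composite $H_1(T)\rightarrow H_1(B)$ is multiplication by $\pm2$, because an element of $T$ has inverse multipliers at the two ends of its edge. So it is an isomorphism, and $\cS\otimes\BQ$ is the cokernel of $H_2(B)\rightarrow H_2(G)$. Now dualise.
\end{proof}

\begin{Remark}
\label{rmk:Harder}
Let $K$ be totally real. The group $\Gamma=\operatorname{PSL}_2(\cO)$ is normal of finite index in $G$, so $H^2(G,\BC)=H^2(\Gamma,\BC)^G$. The group $G$ acts on a product of $d$ upper half planes. An element acts antiholomorphically on those factors where its determinant is negative.

We quote Harder's description of the cohomology, see \cite[ch.\ III]{Fr}. The area forms $\omega_1,\ldots,\omega_d$ of the factors give independent classes in $H^2(\Gamma,\BC)$. If $d\geqslant3$, they span it. If $d=2$, the classes which vanish on all cusp stabilisers form the direct sum of $\BC\omega_1\oplus\BC\omega_2$ and four cuspidal summands, of types
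\[
  dz_1\wedge dz_2,\quad dz_1\wedge d\bar z_2,\quad d\bar z_1\wedge dz_2,\quad d\bar z_1\wedge d\bar z_2.
\]
If there is a unit of norm $-1$, then each of the four has dimension $g$.
\hfill $\Box$
\end{Remark}

\begin{proof}[Proof of Theorem C]
(i) The class $\omega_i$ is $G$-invariant if the $i$th embedding is positive on $U$. Otherwise some element of $G$ changes its sign. Each $\omega_i$ vanishes on $B\cap\Gamma$, since it has the primitive $dx_i/y_i$ which is invariant under this group. Lemma~\ref{lem:cohomology} now gives the rank.

For $K=\BQ(\lambda_p)$, the numbers $\sin(k\pi/p)/\sin(\pi/p)$ with $0<k<p$ lie in $U$. Any other embedding sends them to $\sin(kj\pi/p)/\sin(j\pi/p)$ for an odd $j$ with $3\leqslant j<p$. This is negative for the least $k$ with $kj>p$. So only the given embedding is positive on $U$.

(ii) Here $U$ is generated by a unit $\varepsilon$ with negative conjugate. Each cusp corresponds to a direct summand of $\cO^2$, so its stabiliser in $G$ is $L\rtimes U$ for a fractional ideal $L$. The unit $\varepsilon$ acts by $-1$ on $H^2(L,\BC)$ and has no eigenvalue $1$ on $H^1(L,\BC)$. Hence $H^2(L\rtimes U,\BC)=0$.

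It follows that the rank of $\cS$ is $\dim H^2(G,\BC)$, and that each $G$-invariant class lies in the direct sum in Remark~\ref{rmk:Harder}. The group $G/\Gamma$ has order $2$ and is generated by $z\mapsto\varepsilon z$. This map fixes $\omega_1$, negates $\omega_2$, and exchanges the four cuspidal summands in pairs. The invariants thus have dimension $1+2g$.
\end{proof}

\section{Questions}
\label{sec:questions}

\begin{enumerate}
\setlength\itemsep{4pt}
\item For which fields is the triangle the only tile needed? For which fields do the regular polygons used in \cite{HJ} suffice?
\item How fast does the best possible bound in Theorem B grow with $\Delta$?
\item What is the torsion subgroup of $\cS$, and how is it related to $K_2(\cO)$?
\item Does Theorem A extend to $\operatorname{SL}_k$-friezes when $K\neq\BQ$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BFTWZ} E.\ Banaian, L.\ Farrell, A.\ Tao, K.\ Wright, and J.\ Z.\ Zhang, {\it Friezes over $\BZ[\sqrt2]$}, {\tt arXiv:2307.00440}.

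\bibitem{BMS} H.\ Bass, J.\ Milnor, and J.-P.\ Serre, {\it Solution of the congruence subgroup problem for $\operatorname{SL}_n$ $(n\geqslant3)$ and $\operatorname{Sp}_{2n}$ $(n\geqslant2)$}, Publ.\ Math.\ IH\'ES {\bf 33} (1967), 59--137.

\bibitem{CC} J.\ H.\ Conway and H.\ S.\ M.\ Coxeter, {\it Triangulated polygons and frieze patterns}, Math.\ Gaz.\ {\bf 57} (1973), 87--94 and 175--183.

\bibitem{C} H.\ S.\ M.\ Coxeter, {\it Frieze patterns}, Acta Arith.\ {\bf 18} (1971), 297--310.

\bibitem{Cu} M.\ Cuntz, {\it A combinatorial model for tame frieze patterns}, M\"unster J.\ Math.\ {\bf 12} (2019), 49--56.

\bibitem{CH} M.\ Cuntz and T.\ Holm, {\it Frieze patterns over integers and other subsets of the complex numbers}, J.\ Comb.\ Algebra {\bf 3} (2019), 153--188.

\bibitem{CHJ1} M.\ Cuntz, T.\ Holm, and P.\ J\o rgensen, {\it Frieze patterns with coefficients}, Forum Math.\ Sigma {\bf 8} (2020), e17.

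\bibitem{CHJ2} M.\ Cuntz, T.\ Holm, and P.\ J\o rgensen, {\it Finite and infinite frieze patterns from $p$-angulations and a generalization of Weyl groupoids}, {\tt arXiv:2603.18975}.

\bibitem{CHP} M.\ Cuntz, T.\ Holm, and C.\ Pagano, {\it Frieze patterns over algebraic numbers}, {\tt arXiv:2306.12148}.

\bibitem{D} J.\ L.\ Dupont, ``Scissors congruences, group homology and characteristic classes'', World Scientific, 2001.

\bibitem{EP} D.\ B.\ A.\ Epstein and R.\ C.\ Penner, {\it Euclidean decompositions of noncompact hyperbolic manifolds}, J.\ Differential Geom.\ {\bf 27} (1988), 67--80.

\bibitem{Fo} B.\ Fontaine, {\it Non-zero integral friezes}, {\tt arXiv:1409.6026}.

\bibitem{Fr} E.\ Freitag, ``Hilbert modular forms'', Springer, Berlin, 1990.

\bibitem{Hi} F.\ Hirzebruch, {\it Hilbert modular surfaces}, Enseign.\ Math.\ {\bf 19} (1973), 183--281.

\bibitem{HJ} T.\ Holm and P.\ J\o rgensen, {\it A $p$-angulated generalisation of Conway and Coxeter's theorem on frieze patterns}, {\tt arXiv:1709.09861}.

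\bibitem{Hu} K.\ Hutchinson, {\it $\operatorname{GE}_2$-rings and a graph of unimodular rows}, {\tt arXiv:2108.11241}.

\bibitem{MRS} A.\ V.\ Morgan, A.\ S.\ Rapinchuk, and B.\ Sury, {\it Bounded generation of $\operatorname{SL}_2$ over rings of $S$-integers with infinitely many units}, Algebra Number Theory {\bf 12} (2018), 1949--1974.

\bibitem{MOT} S.\ Morier-Genoud, V.\ Ovsienko, and S.\ Tabachnikov, {\it $\operatorname{SL}_2(\BZ)$-tilings of the torus, Coxeter--Conway friezes and Farey triangulations}, Enseign.\ Math.\ {\bf 61} (2015), 71--92.

\bibitem{N} J.\ Neukirch, ``Algebraic number theory'', Springer, Berlin, 1999.

\bibitem{R} L.\ R\'edei, ``The theory of finitely generated commutative semigroups'', Pergamon Press, Oxford, 1965.

\bibitem{SSZ} I.\ Short, M.\ van Son, and A.\ Zabolotskii, {\it Frieze patterns and Farey complexes}, {\tt arXiv:2312.12953}.

\bibitem{S} C.\ L.\ Siegel, ``Advanced analytic number theory'', Tata Institute of Fundamental Research, Bombay, 1980.

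\bibitem{V} L.\ N.\ Vaserstein, {\it On the group $\operatorname{SL}_2$ over Dedekind rings of arithmetic type}, Math.\ USSR Sb.\ {\bf 18} (1972), 321--332.

\end{thebibliography}
\end{document}
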